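\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainquote}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title{A deformation theorem for Poincar\'{e} duality pairs in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove an analogue of Johannson's Deformation Theorem for $PD(n+2)$ pairs,
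for every $n\geq1$. One has to split along annuli which need not be virtually
polycyclic: for the decomposition of Scott and Swarup, the statement is false
whenever $n\geq2$.
\end{abstract}

\section{Introduction}

This paper is about the extent to which the group of a Poincar\'{e} duality
pair determines its boundary. The model is Johannson's Deformation Theorem
\cite{Johannson}. It says that a homotopy equivalence between orientable Haken
$3$--manifolds with incompressible boundary can be deformed to a homeomorphism
away from the characteristic submanifolds, which consist of $I$--bundles and
Seifert fibre spaces.

For an orientable $PD(n+2)$ pair $(G,\partial G)$, Scott and Swarup \cite{SS}
studied a bipartite graph of groups $\Gamma_G$ which depends only on $G$. Its
edges are annuli and tori whose groups are virtually polycyclic ($VPC$) of
length $n$ and $n+1$, and its $V_0$--vertices play the part of the
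characteristic submanifold. Each vertex $v$ has a family $\partial_1v$ of
incident edge groups and a family $\partial_0v$ of pieces of $\partial G$, and
these fit together to form $\partial v$. Reeves, Scott and Swarup \cite{RSS}
proved that if $n=1$ and $v$ is a $V_1$--vertex, then $\partial_0v$ and
$\partial v$ also depend only on $G$. In higher dimensions, Kapovich and
Kleiner \cite[Proposition 8.11]{KK} proved that $\partial G$ is unique under an
acylindricity hypothesis. Both results descend from Swarup's use of ends of
pairs of groups \cite{Swarup}.

The theorem of \cite{RSS} does not extend as it stands. For every $n\geq2$,
Example \ref{counter} gives two orientable $PD(n+2)$ pairs with the same group
$G$, such that $\Gamma_G$ is a single $V_1$--vertex, and one pair has three
boundary components while the other has one. The reason is that two boundary
groups can meet in codimension one without sharing a $VPC$ group of length $n$.
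We will show that once all such intersections are taken into account, there is
a deformation theorem in every dimension, with no hypothesis on the
intersections or on orientability.

To state it we need some terminology, which is made precise in sections
\ref{annuli} and \ref{tree}. We record $\partial G=\{S_i\}$ by the $G$--set
$\Omega=\bigsqcup G/S_i$, whose points are the boundary components of the
universal cover. A non-empty $G$--set $\Omega$, taken up to isomorphism, is a
\emph{boundary of $G$} if $(G,\Omega)$ is a $PD(n+2)$ pair. Let $\F=\Z/2$. For
$C\subset\Omega$, let $\Delta(C)$ be the kernel of the augmentation
$\F C\to\F$. Then $\Delta=\Delta(\Omega)$ is the dualizing module of $G$ modulo
$2$, so it is the same for all boundaries. We assume that $G$ is not a
$PD(n+1)$ group, which only excludes $I$--bundles over closed bases.

An \emph{annulus} at a pair $p$ of points of $\Omega$ is a division of
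$\Omega-p$ into two parts which approach each other only near $p$. One should
picture the product of an interval with an $n$--cycle, the \emph{core}, common
to the two members of $p$. A \emph{window} is a pair which has an annulus and
whose points no annulus separates. A \emph{binding} is the set $\Omega_u$ of
all points sharing a core $u$, provided there are at least four. Windows
correspond to $I$--bundles, and bindings to Seifert fibre spaces.

The windows are the $V_0$--vertices of a bipartite $G$--tree. Each
$V_1$--vertex $v$ meets a set $\Omega_v$ of boundary components, and
$\partial_0v$ consists of the groups $G_v\cap G_\omega$ for
$\omega\in\Omega_v$. Each edge at $v$ is \emph{incident} to the two points of
its window, and $\partial v$ is the graph of groups defined by this incidence
relation. A point of $\Omega_v$ is \emph{fibred at $v$} if it lies in a binding
contained in $\Omega_v$. The set $\Omega$ is obtained by gluing the sets
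$\Omega_v$ along the windows, and a \emph{flip} of $\Omega$ is obtained by
equivariantly transposing some of the gluings.

\begin{mainquote}
Let $n\geq1$, and let $(G,\Omega)$ and $(G,\Omega')$ be $PD(n+2)$ pairs with
non-empty boundary, where $G$ is not a $PD(n+1)$ group.
\begin{enumerate}
\item The two pairs determine the same $G$--tree $T_G$, and $G\backslash T_G$
is finite. Their bindings correspond, and
$\Delta(\Omega_v)=\Delta(\Omega'_v)$ and $\Delta(\Omega_u)=\Delta(\Omega'_u)$
for every vertex $v$ and binding $\Omega_u$.
\item For each $V_1$--vertex $v$, there is a $G_v$--equivariant bijection
between the points of $\Omega_v$ and of $\Omega'_v$ which are not fibred at
$v$, and it preserves incidence with edges. In particular, if $\Omega_v$
contains no binding, then $\partial_0v$, $\partial_1v$ and $\partial v$ are the
same for the two pairs.
\item Say that the pairs \emph{agree} on a binding if some bijection
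$\Omega_u\to\Omega'_u$ induces the identity of $\Delta(\Omega_u)$. The
boundaries which agree with $\Omega$ on every binding are exactly the flips of
$\Omega$, and there are finitely many of them.
\end{enumerate}
\end{mainquote}

Part 2) is the counterpart of the theorem of \cite{RSS}, and part 3) says that
flips and changes within bindings are the only sources of ambiguity. If there
are no annuli, the boundary is unique. If all bindings are finite, $G$ has only
finitely many boundaries (Corollary \ref{finite}).

Our proof does not use $\Gamma_G$. It is modelled on Whitney's theorem that
graphs with the same cycles differ by twists at $2$--vertex cuts
\cite{Whitney}, and on Tutte's decomposition of a graph along such cuts
\cite{Tutte}. The points of $\Omega$ take the place of the vertices of the
graph. The use of modules of $H$--finite sets comes from Kropholler and Roller
\cite{KR}. Cutting along the annuli which cross no others is the method of
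Neumann and Swarup \cite{NS}, and the finiteness of the decomposition rests on
Dunwoody's tracks \cite{D85}. In section \ref{examples} we give the examples
and discuss dimension $3$.

\section{Preliminaries}\label{prelim}

We use the following facts from \cite{BE}; see also \cite[Chapter V]{DD}. Let
$\Delta_\Z(\Omega)$ be the kernel of $\Z\Omega\to\Z$. A non-empty $G$--set
$\Omega$ is a boundary if and only if $G$ is a duality group of dimension $n+1$
whose dualizing module is $\Delta_\Z(\Omega)$, twisted by some homomorphism
$G\to\{\pm1\}$. In that case $\Omega$ has finitely many orbits, each stabiliser
$G_\omega$ is a $PD(n+1)$ group, and $\Delta$ is finitely generated. For
$\F G$--modules $M$ there are natural isomorphisms
\begin{equation}\label{duality}
\begin{gathered}
\Ext^i_G(\Delta,M)=H^{i+1}(G,\Omega;M)\cong H_{n+1-i}(G;M),\\
H^i(G;M)\cong H_{n+1-i}(G;\Delta\otimes M),
\end{gathered}
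\end{equation}
compatible with duality in the $G_\omega$ and the exact sequences of the pair.
They give $\Hom_G(\Delta,\Delta)\cong H^0(G;\F)=\F$. So the modules $\Delta$
of two boundaries are isomorphic in exactly one way, and we identify them. As
$G$ is not a $PD(n+1)$ group, $\Omega$ has at least three points.

A \emph{pair} will now mean a two-element subset $p=\{\omega,\omega'\}$ of
$\Omega$. We put $H_p=G_\omega\cap G_{\omega'}$ and
$\alpha_p=\omega+\omega'\in\Delta$. The next lemma is well known.

\begin{lemma}\label{small}
The group $H_p$ has cohomological dimension at most $n$.
\end{lemma}

\begin{proof}
Otherwise $H_p$ has finite index in $G_\omega$, by \cite{Strebel}, and so is a
$PD(n+1)$ group. As homology in the top dimension is left exact,
$H_{n+1}(H_p;\F\alpha_p)=\F$ injects into
$H_{n+1}(H_p;\Delta)\cong H^0(G;\F[G/H_p])$. So $H_p$ has finite index in $G$,
and $G$ is a $PD(n+1)$ group, contrary to assumption.
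\end{proof}

Let $\cP=\cP(G)$ be the power set of $G$. It is a right $\F G$--module under
symmetric difference, written $+$. An \emph{ideal} is a submodule closed under
taking subsets. For a subgroup $H$, let $\gen H$ be the ideal of
\emph{$H$--finite} sets, those contained in $HF$ for a finite set $F$. Then
$\gen H\cap\gen K=\gen{H\cap K}$. For any ideal $\cJ$, the module
$(\cJ+\gen H)/\cJ$ is induced from the $H$--module $\cP(H)/(\cJ\cap\cP(H))$, as
one sees by cutting sets along the cosets of $H$. We write
$\gen\omega=\gen{G_\omega}$ and $\gen p=\gen\omega+\gen{\omega'}$. Let $\cN$
be the sum of the ideals $\gen H$, over all subgroups $H$ of cohomological
dimension at most $n$. It depends only on $G$.

We call the elements of $Z=\Hom(\Delta,\F)$ \emph{cycles}. A subset $C$ of
$\Omega$ gives the cycle $[C]$ which adds up the coefficients of the points of
$C$. Every cycle has this form, and $C$ is unique up to complement. Make
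$\Delta$ a right module by $\alpha g=g^{-1}\alpha$. Then
$Z=\Hom_G(\Delta,\cP)$, where $z$ sends $\alpha$ to
$z^\alpha=\{g:z(g\alpha)=1\}$. We say $z$ is \emph{carried by} $\cJ$ if every
$z^\alpha$ lies in $\cJ$. For example $[\omega]$ is carried by $\gen\omega$.
Since $[C]^{\eta+\zeta}$ is the set of $g$ for which exactly one of $g\eta$ and
$g\zeta$ lies in $C$, we have:
\begin{equation}\label{meet}
\text{if $[C]$ and $[D]$ are carried by $\cJ$, then so is $[C\cap D]$.}
\end{equation}

\begin{lemma}\label{basic}
Let $\cJ$ be an ideal, let $\omega\in\Omega$, and let $S=G_\omega$.
\begin{enumerate}
\item $\Hom_G(\Delta,(\cJ+\cN)/\cJ)=0$.
\item Let $Y\subset S$ satisfy $Y+Ys\in\cJ$ for all $s\in S$. Sending
$g^{-1}\omega$ to $Yg$, and the other orbits of $\Omega$ to zero, defines a
$G$--map $z_Y:\Delta\to(\cJ+\gen\omega)/\cJ$. Every $G$--map between these
modules is $z_Y$ for some $Y$, unique modulo $\cJ$. In particular the only
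cycles carried by $\gen\omega$ are $0$ and $[\omega]$.
\item $\Ext^1_G(\Delta,\gen\omega)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) As $\Delta$ is finitely generated, the image of a map lies in a submodule
with a finite filtration whose quotients are induced from groups of dimension
at most $n$. These quotients have $H_{n+1}(G;-)=0$, so (\ref{duality}) applies.

2) The target $M$ is induced from $N=\cP(S)/(\cJ\cap\cP(S))$, and $Y\mapsto z_Y$
is the composite $H^0(S;N)\to H^0(S;M)\to H^1(G,\Omega;M)$. Duality turns this
into the Shapiro isomorphism $H_{n+1}(S;N)\to H_{n+1}(G;M)$.

3) This group is $H_n(S;\cP(S))\cong H^1(S;\cP(S))$, and $\cP(S)$ is
coinduced.
\end{proof}

We call the elements of $\overline Z=\Hom_G(\Delta,\cP/\cN)$ \emph{chains}. A
chain is carried by $\cJ$ if its values lie in $(\cJ+\cN)/\cN$. By part 1) of
the lemma, $Z$ embeds in $\overline Z$, and the two meanings of ``carried by''
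agree on $Z$. By Lemma \ref{small}, a chain carried both by $\gen\omega$ and by
$\gen{\omega'}$ is zero if $\omega\neq\omega'$. Note that $Z$ and $\overline Z$
do not depend on the choice of boundary.

\section{Annuli, windows and bindings}\label{annuli}

For a pair $p=\{\omega,\omega'\}$, let $\cB_p$ be the set of all
$A\subset\Omega-p$ such that $[A]$ is carried by $\gen p$. Write
$A^*=\Omega-p-A$. As $[\Omega-p]=[p]$, it follows from (\ref{meet}) that
$\cB_p$ is a Boolean algebra of subsets of $\Omega-p$. For $a=(p,A)$ with
$A\in\cB_p$, we put $a^*=(p,A^*)$. We call $a$ an \emph{annulus at $p$} if its
\emph{sides} $A$ and $A^*$ are both non-empty. It \emph{separates} two points
if one lies in each side.

\begin{lemma}\label{interface}
For $A\in\cB_p$ and $\eta,\zeta\in\Omega$, the set
$E=\{g:g\eta\in A,\ g\zeta\in A^*\}$ is $H_p$--finite.
\end{lemma}

\begin{proof}
Modulo $\gen{\omega'}$, the cycle $[A]$ has the form $z_Y$, by Lemma
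\ref{basic}(2). So, apart from a set in $\gen{\omega'}$, the set
$[A]^{\eta+\zeta}$ consists of elements $g$ with $\omega\in\{g\eta,g\zeta\}$.
As $E$ lies in $[A]^{\eta+\zeta}$ and contains no such element,
$E\in\gen{\omega'}$. By symmetry $E\in\gen\omega$.
\end{proof}

Fix three distinct points $\xi_1,\xi_2,\xi_3$ of $\Omega$. Let $X_a$ be the set
of $g\in G$ such that the first of $g\xi_1,g\xi_2,g\xi_3$ which is not in $p$
lies in $A$. The map $A\mapsto X_a$ is a Boolean homomorphism, and
$X_{ga}=gX_a$. By Lemma \ref{interface}, another triple changes $X_a$ by an
$H_p$--finite set. In particular $X_a+X_ag$ is $H_p$--finite for each $g$. So
intersection with $X_a$ is a $G$--endomorphism of $\cP/\gen{H_p}$ and of
$\cP/\cN$. It therefore acts on chains, and we write this action as
$z\mapsto az$. These operators commute with each other and preserve the
property of being carried by an ideal. Choosing a triple which starts with a
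given point $\eta$ shows that, for $C\subset\Omega-p$, the sets
$X_a\cap\{g:g\eta\in C\}$ and $\{g:g\eta\in C\cap A\}$ differ by an
$H_p$--finite set. Hence
\begin{equation}\label{action}
a[C]=[C\cap A]\quad\text{for }C\subset\Omega-p,\qquad\text{and so}\qquad
[A]=a[\omega]+a[\omega'].
\end{equation}
These identities already hold modulo $\gen{H_p}$.

\begin{lemma}\label{trace}
Let $S=G_\omega$. The map $A\mapsto X_a\cap S$ induces an isomorphism from
$\cB_p$ to the Boolean algebra of subsets $Y$ of $S$ with all $Y+Ys$
$H_p$--finite, taken modulo $H_p$--finite sets. If $Y$ represents $A$, then
$a[\omega]=z_Y$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic}(3), the sequence
\[
0\to\Hom_G(\Delta,\gen{\omega'})\to\Hom_G(\Delta,\gen p)\to
\Hom_G(\Delta,\gen p/\gen{\omega'})\to0
\]
is exact. The first term is $\F[\omega']$ and the second is
$\cB_p\oplus\F[\omega']$. By Lemma \ref{basic}(2), the third is the stated
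algebra. By (\ref{action}), the image of $[A]$ is $a[\omega]=z_{X_a\cap S}$.
\end{proof}

Let $a$ be an annulus. Then $a[\omega]$ is not a cycle. For otherwise
$a[\omega']$ would be one too, so $[A]$ would lie in the span of $[\omega]$ and
$[\omega']$, and a side of $a$ would be empty. The \emph{core} of $a$ is the
non-zero class $u(a)\in\overline Z/Z$ of $a[\omega]$, which is also the class
of $a[\omega']$. By (\ref{action}),
\begin{equation}\label{rankone}
az\text{ represents }z(\alpha_p)\,u(a),\quad\text{for every }z\in Z.
\end{equation}
For non-zero $u\in\overline Z/Z$, let $\Omega_u$ be the set of points $\omega$
such that $u$ has a representative $h_\omega$ carried by $\gen\omega$. This
representative is unique up to adding $[\omega]$. If $\Omega_u$ has at least
four points, we call it a \emph{binding}.

\begin{lemma}\label{core}
There is an annulus at $p$ with core $u$ if and only if $p\subset\Omega_u$. It
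is unique up to $*$, and $[A]\equiv h_\omega+h_{\omega'}$ modulo the span of
$[\omega]$ and $[\omega']$.
\end{lemma}

\begin{proof}
Given the annulus, we may take $h_\omega=a[\omega]$ and
$h_{\omega'}=a[\omega']$. This gives $p\subset\Omega_u$ and the congruence,
which determines $A$ up to $*$. Conversely, if $p\subset\Omega_u$, then
$h_\omega+h_{\omega'}$ is a cycle carried by $\gen p$. After adjusting the
representatives, it is $[A]$ for some $A\in\cB_p$. The chain
$h_\omega+a[\omega]=h_{\omega'}+a[\omega']$ is carried by $\gen\omega$ and by
$\gen{\omega'}$, so is zero. Thus $a[\omega]$ represents $u$, and $a$ is an
annulus.
\end{proof}

We call this the \emph{$u$--annulus at $p$}. Next we see how annuli cross.

\begin{lemma}\label{cross}
Let $a=(p,A)$ and $b=(q,B)$ be annuli with $p\neq q$.
\begin{enumerate}
\item If $a$ separates the points of $q$, then $b$ separates the points of
$p$, and $u(a)=u(b)$.
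\item If $A\cap q$ and $B\cap p$ are empty, then $A\cap B$ and $X_a\cap X_b$
are empty.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases we use $a[B]=ab[q]=ba[q]$.

1) Let $\eta$ be the point of $q$ in $A$. Then $a[B]=b[\eta]$, which represents
$u(b)\neq0$. By (\ref{rankone}), $[B](\alpha_p)=1$ and $u(a)=u(b)$.

2) Here $a[B]=[A\cap B]$, and $a[\eta]=0$ for $\eta\in q-p$. So $[A\cap B]$ is
zero or is carried by $\gen\omega$, where $\omega$ is the common point of $p$
and $q$. Thus it is $0$ or $[\omega]$. As $A\cap B$ misses $p$, it is empty. If
$g\in X_a\cap X_b$, the first $g\xi_i$ outside $p$ is also outside $q$, and
conversely. So it lies in $A\cap B$, which is impossible.
\end{proof}

Let $p$ be a pair which has an annulus. We say $p$ is \emph{linked} if some
annulus separates its points, and otherwise we call $p$ a \emph{window}. Lemmas
\ref{core} and \ref{cross}(1) have the following consequences. If $a$ is any
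annulus at $p$, then $p$ is linked if and only if both sides of $a$ meet
$\Omega_{u(a)}$. At a linked pair all annuli have the same core, so there is
only one up to $*$. An annulus at a window never separates two points of a set
$\Omega_u$.

\begin{lemma}\label{two}
A point $\omega$ of $\Omega_u$ lies in at most two windows contained in
$\Omega_u$.
\end{lemma}

\begin{proof}
Let $\eta_1,\eta_2,\eta_3$ be three other points of $\Omega_u$. Let $A_{ij}$ be
the side of the $u$--annulus at $\{\eta_i,\eta_j\}$ which does not contain the
third point. These three sets are disjoint by Lemma \ref{cross}(2). By Lemma
\ref{core}, the cycle of their union lies in the span of the $[\eta_i]$. The
union is non-empty and misses the $\eta_i$, so it is
$\Omega-\{\eta_1,\eta_2,\eta_3\}$. Thus $\omega$ lies in one of them, say
$A_{12}$, and then $\{\omega,\eta_3\}$ is linked.
\end{proof}

In particular every point of a binding lies in a linked pair within that
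binding.

\section{Construction of the tree}\label{tree}

Fix $\omega\in\Omega$ and put $S=G_\omega$. As $S$ is of type $FP_2$, it acts
freely and cocompactly on a connected $2$--complex $L$ with vertex set $S$,
triangular $2$--cells, and $H^1(L;\F)=0$. For $Y\subset S$, let $\delta Y$ be
the set of edges with exactly one end in $Y$. Divide $\delta Y$ into components
by joining edges which lie in a common triangle. Each component is a cocycle,
so equals $\delta R$ for some $R\subset S$. We call such an $R$ a \emph{part}
of $Y$. A family of subsets is \emph{nested} if any two are disjoint after
possibly replacing either or both by their complements.

\begin{lemma}[Dunwoody]\label{tracks}
Let $\mathcal Y$ be a nested $S$--invariant family of subsets of $S$, such that
each $\delta Y$ is finite modulo the stabiliser of $Y$. Then the parts of the
members of $\mathcal Y$ form finitely many $S$--orbits.
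\end{lemma}

\begin{proof}
Take finitely many orbits in $\mathcal Y$. Each edge lies in finitely many of
the corresponding sets $\delta Y$. Mark one point on it for each, in the order
given by nesting, and join the marks within each triangle. This gives an
invariant family of disjoint tracks in $L$, one for each component of each
$\delta Y$. By \cite[Theorem 2.2]{D85}, the number of disjoint, pairwise
non-parallel tracks in a finite $2$--complex is bounded in terms of the
complex. Parallel tracks in $S\backslash L$ have lifts which cross the same
edges. So the number of orbits of parts has a bound independent of the orbits
we took.
\end{proof}

\begin{proposition}\label{access}
There are finitely many $G$--orbits of windows. For a window $p$, the atoms of
$\cB_p$ partition $\Omega-p$ and form finitely many $H_p$--orbits. There are
finitely many $G$--orbits of pairs consisting of a binding and one of its
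points.
\end{proposition}

\begin{proof}
It suffices to consider windows and bindings containing $\omega$. Exhaust
$\Omega$ by finite sets $F_1\subset F_2\subset\cdots$. For
$p=\{\omega,\eta\}$, put $N_r(p)=\{s\in S:s^{-1}\eta\in F_r\}$. These sets are
$H_p$--invariant and $H_p$--finite, they exhaust $S$, and $N_r(sp)=sN_r(p)$.
Delete $N_r(p)$ from the $1$--skeleton of $L$. The remaining components form
finitely many $H_p$--orbits, and by Lemma \ref{trace} each represents an
element of $\cB_p$. We call the non-empty elements so obtained the
\emph{$r$--pieces} at $p$.

Any two pieces at $p$ are disjoint or one contains the other, and distinct
$r$--pieces are disjoint. The union of the $H_p$--finite components is
$H_p$--finite. So a non-empty element of $\cB_p$ which is represented by a
union of components contains an $r$--piece. Every element is so represented for
large $r$.

Let $\mathcal Y$ consist of the sets $Y=X_a\cap S$, where $a=(p,A)$ is an
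annulus, $\omega\in p$, and $A$ is a piece. This family is $S$--invariant. As
all these pairs contain $\omega$, Lemma \ref{cross} shows that it is nested.
Each $\delta Y$ meets finitely many $H_p$--orbits of edges. The
$H_p$--translates of $Y$ are disjoint or equal, so an edge lies in the
coboundary of at most two of them. Hence $\delta Y$ is finite modulo the
stabiliser of $Y$ in $H_p$, and Lemma \ref{tracks} applies.

Call a part $R$ \emph{essential} if the chain $z_R$ is not a cycle, and then
let $u(R)$ be its class. Suppose that $\delta R$ meets finitely many
$H_p$--orbits of edges, in which case we say that $R$ \emph{belongs to} $p$. By
Lemma \ref{trace}, if $R$ is essential it represents an annulus at $p$ with
core $u(R)$. Otherwise $R$ or its complement is $H_p$--finite.

Let $Y=X_a\cap S\in\mathcal Y$. All its parts belong to $p$. Choose each
inessential part to be $H_p$--finite, by passing to the complement if
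necessary. They form finitely many orbits under the stabiliser of $Y$ in $H_p$,
so their union $W$ is $H_p$--finite. Choose $Y'$ so that $\delta Y'$ is the
union of the coboundaries of the essential parts. A path between vertices
outside $W$ crosses the coboundary of each inessential part an even number of
times. So $Y+Y'$ is constant outside $W$, and we may assume that $Y'$
represents $A$. In particular $Y$ has an essential part.

It follows that some essential part belongs to every pair at $\omega$ which has
an annulus. A binding containing $\omega$ contains a linked pair at $\omega$,
and this has only one core. So the binding is $\Omega_{u(R)}$ for an essential
part $R$, which proves the last assertion.

If an essential part $R$ belongs to a window $p$ at $\omega$, then
$p\subset\Omega_{u(R)}$. By Lemma \ref{two}, there are at most two such $p$ for
each $R$. So these pairs $(R,p)$ form finitely many $S$--orbits. This proves
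the first assertion. It also shows that the essential parts belonging to a
given window $p$ form finitely many $H_p$--orbits.

Choose $r$ so that every edge in their coboundaries meets $N_r(p)$. Using the
sets $Y'$, we see that every piece at $p$ is represented by a union of
components of the complement of $N_r(p)$. So a piece which meets an $r$--piece
contains it, and every piece contains an $r$--piece. As each non-empty element
of $\cB_p$ contains a piece, the $r$--pieces $A_i$ are exactly the atoms. They
form finitely many $H_p$--orbits. Thus, for each $\alpha$, the sets
$[A_i]^\alpha$ all lie in a single set of the form $G_\omega F\cup G_\eta F$
with $F$ finite. Hence $A=\bigcup A_i$ lies in $\cB_p$. As $A^*$ contains no
atom, it is empty.
\end{proof}

Let $\mathcal E$ be the set of annuli at windows which have an atom as one
side. Order it by $(p,A)\leq(q,B)$ if $A\subset B$ and $B^*\subset A^*$. By
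Lemma \ref{cross}, for any $a,b\in\mathcal E$ one of $a,a^*$ is comparable with
$b$. We claim that
\begin{equation}\label{discrete}
\text{only finitely many elements of $\mathcal E$ separate two given points
$\eta,\zeta$.}
\end{equation}
By Proposition \ref{access}, it is enough to consider the translates of one
$a=(p,A)$ with $A$ an atom. The set of $g$ with $\eta\in g^{-1}A$ and
$\zeta\in g^{-1}A^*$ is $H_p$--finite, by Lemma \ref{interface}. As the
$H_p$--translates of $A$ are disjoint or equal, it lies in finitely many right
cosets of the stabiliser of $a$. This proves the claim.

If $a\leq c\leq b$, then $c$ separates any point of $A$ from any point of
$B^*$. So intervals in $\mathcal E$ are finite. By \cite[Theorem 2.1]{D79}, a
partially ordered set with an order-reversing involution, nested in this sense
and with finite intervals, is the set of oriented edges of a tree. Thus we have
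a $G$--tree in which the two half-trees of each edge are labelled by the two
sides of an annulus.

Let $p$ be a window. Any other window lies in $p\cup A$ for a single atom $A$
of $\cB_p$. So if $\cB_p$ has at least three atoms, they label the branches at
one vertex. If it has two, we insert a vertex in the middle of the
corresponding edge. In either case we identify the vertex with $p$. These
vertices form $V_0$, and the others form $V_1$. We obtain a bipartite
$G$--tree $T$, with one edge for each window $p$ and atom of $\cB_p$. By
Proposition \ref{access}, $G\backslash T$ is finite.

For a vertex $v$, let $\Omega_v$ be what remains of $\Omega$ after deleting,
for every edge, the side facing away from $v$. Then $\Omega_p=p$ for
$p\in V_0$. The vertices $v$ with $\omega\in\Omega_v$ span a subtree
$T_\omega$, whose edges are those with $\omega$ in their window. This subtree
is not empty. For if $\omega\notin\Omega_v$, some edge at $v$ has $\omega$ on
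its far side, and by (\ref{discrete}) we can cross such edges only finitely
often in succession. Therefore $\Omega$ is obtained from the disjoint union of
the $\Omega_v$, $v\in V_1$, by identifying the copies of each window.

If $v\in V_1$, then $\Omega_v$ has at least three points. Indeed, either $T$ is
a point, or $\Omega_v$ contains two windows, or $v$ has a single edge $(p,A)$
and $\Omega_v=p\cup A$.

\begin{lemma}\label{where}
If $\Omega_v$ contains a linked pair with core $u$, then
$\Omega_u\subset\Omega_v$. Every binding lies in $\Omega_v$ for some
$v\in V_1$.
\end{lemma}

\begin{proof}
A linked pair is not a window, so for every edge it meets the side facing $v$.
As the edge does not separate points of $\Omega_u$, the other side misses
$\Omega_u$. For the second statement, take a linked pair $\{\omega,\eta\}$ in
the binding. No edge separates its points, so $T_\omega$ and $T_\eta$ share a
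vertex, and the first statement applies.
\end{proof}

\section{Proof of the main result}\label{proof}

Now let $\Omega'$ be a second boundary of $G$. A subset of either boundary
gives a cycle in the same space $Z$.

\begin{proposition}\label{same}
We have $\Delta(\Omega_u)=\Delta(\Omega'_u)$ for every non-zero
$u\in\overline Z/Z$. The trees of $\Omega$ and $\Omega'$ are canonically
isomorphic as bipartite $G$--trees, and $\Delta(\Omega_v)=\Delta(\Omega'_v)$
for every vertex $v$.
\end{proposition}

\begin{proof}
Let $a=(p,A)$ be an annulus of $\Omega$ with core $u$. Write $\alpha=\alpha_p$
as the sum of the points of a subset $P$ of $\Omega'$, of even size. For
$x\in P$, the chain $a[x]$ is carried by $\gen x$, and it represents $u$ by
(\ref{rankone}). So $P\subset\Omega'_u$. As such elements $\alpha$ span
$\Delta(\Omega_u)$, we have $\Delta(\Omega_u)\subset\Delta(\Omega'_u)$.
Equality follows by symmetry. Denote this space by $\Delta_u$.

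Suppose that $p$ is a window. Replacing $a$ by $a^*$ if necessary, assume that
$A$ misses $\Omega_u$. Let $\alpha^\perp$ be the space of cycles which vanish
on $\alpha$. These are the $[C]$ with $C\subset\Omega-p$, so by (\ref{action})
every cycle in $a\alpha^\perp$ vanishes on $\Delta_u$. For distinct $x,y\in P$,
this applies to $a[x]+a[y]$. By Lemma \ref{core}, the $u$--annulus of $\Omega'$
at $\{x,y\}$ therefore does not separate points of $\Omega'_u$. So $\{x,y\}$ is
a window. Lemma \ref{two} now gives $|P|\leq3$. Hence $P$ is a pair, and is a
window.

Now take any $A\in\cB_p$. For $x\in\Omega'-P$, the chain $a[x]$ is a cycle
carried by $\gen x$, so it is $0$ or $[x]$. Let $A'$ be the set of such $x$
with $a[x]=[x]$. By (\ref{action}), the operator $a$ on $\alpha^\perp$ is
continuous for pointwise convergence on $\Delta$. Approximating by finite
subsets, we get $a[C]=[C\cap A']$ for all $C\subset\Omega'-P$. In particular
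$[A']=a[P]$ is carried by $\gen P$, so $A'\in\cB_P$. Thus $(p,A)$ and $(P,A')$
define the same operator on $\alpha^\perp$. By symmetry, $A\mapsto A'$ is an
isomorphism of Boolean algebras.

The annihilator in $\Delta$ of the kernel of this operator is
$\Delta(p\cup A)$, and is also $\Delta(P\cup A')$. The order on $\mathcal E$ is
determined by inclusions between these subspaces, so the two trees are the
same. Finally $\Delta(\Omega_v)$ is the intersection of the subspaces belonging
to the sides which face $v$.
\end{proof}

We write $T_G$ for this tree and $\Delta_v$ for $\Delta(\Omega_v)$. The next
step adapts the fact that the vertices of a $3$--connected graph correspond to
its non-separating bonds.

\begin{proposition}\label{rigid}
Let $v\in V_1$ and $\omega\in\Omega_v$. Suppose that for every binding with
$\omega\in\Omega_u\subset\Omega_v$, there is $x\in\Omega'_u$ such that
$[\omega]=[x]$ on $\Delta_u$. Then there is a unique $\omega'\in\Omega'_v$ such
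that $[\omega]=[\omega']$ on $\Delta_v$.
\end{proposition}

\begin{proof}
Write $[\omega]=[C]$ with $C\subset\Omega'$, and put $C_1=\Omega'_v\cap C$ and
$C_2=\Omega'_v-C$. Both are non-empty, as $[\omega]$ is non-zero on $\Delta_v$.
We need to show that one of them is a single point. Uniqueness then follows
from $|\Omega'_v|\geq3$.

Let $\eta\in\Omega_v-\{\omega\}$, put $p=\{\omega,\eta\}$, and write
$[\eta]=[D]$ with $D\subset\Omega'$. By (\ref{meet}), applied in $\Omega'$, the
cycle $[C\cap D]$ is carried by $\gen p$. So it is congruent to $[A]$, for some
$A\in\cB_p$, modulo the span of $[\omega]$ and $[\eta]$.

We claim that $A$ contains all or none of $\Omega_v-p$. This is clear if
$(p,A)$ is not an annulus. It holds if $p$ is a window, as $\Omega_v-p$ then
lies in one atom. Suppose that $(p,A)$ is an annulus at a linked pair, with
core $u$. By Lemma \ref{where} and our hypothesis, $C\cap\Omega'_u$ is a point
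or the complement of a point in $\Omega'_u$. So on $\Delta_u$ the cycle
$[C\cap D]$ lies in the span of $[C]$ and $[D]$, and hence $[A]$ lies in the
span of $[\omega]$ and $[\eta]$. This is impossible, as both $A$ and $A^*$ meet
$\Omega_u$. The claim follows.

Thus on $\Delta_v$ the cycle $[C\cap D]$ lies in the span of $[C]$ and $[D]$.
It follows that $C$ and $D$ do not cut $\Omega'_v$ into four non-empty sets.
For otherwise the sum of one point from each would be killed by $[C]$ and
$[D]$, but not by $[C\cap D]$. Hence $[\eta]$ vanishes on $\Delta(C_1)$ or on
$\Delta(C_2)$.

Let $I_j$ be the set of $\eta\in\Omega_v-\{\omega\}$ such that $[\eta]$ does
not vanish on $\Delta(C_j)$. We have shown that $I_1$ and $I_2$ are disjoint.
Computing the kernel of $[\omega]$ on $\Delta_v$ in both boundaries gives
\[
\Delta(\Omega_v-\{\omega\})=\Delta(C_1)\oplus\Delta(C_2)\subset
\Delta(I_1)\oplus\Delta(I_2).
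\]
The right side does not contain the sum of a point of $I_1$ and a point of
$I_2$. So some $I_j$ is empty. Then $\Delta(C_j)=0$, and $C_j$ is a point.
\end{proof}

It remains to define flips. A \emph{colouring} is a function
$\epsilon:V_1\to\{\pm1\}$ such that $\epsilon(gv)=\sigma(g)\epsilon(v)$ for
some homomorphism $\sigma:G\to\{\pm1\}$. We identify $\epsilon$ with
$-\epsilon$. There are finitely many colourings, as $G$ is finitely generated
and $G\backslash T_G$ is finite. The \emph{flip} $\Omega^\epsilon$ is the
following quotient of the disjoint union of the $\Omega_v$, $v\in V_1$.
Whenever $v$ and $w$ are adjacent to the same window $p$, we glue the copies of
$p$ in $\Omega_v$ and $\Omega_w$. We use the identity if
$\epsilon(v)=\epsilon(w)$, and the transposition otherwise. The result is a
$G$--set.

\begin{theorem}\label{main}
Let $n\geq1$, and let $(G,\Omega)$ and $(G,\Omega')$ be $PD(n+2)$ pairs with
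non-empty boundary, where $G$ is not a $PD(n+1)$ group.
\begin{enumerate}
\item The two pairs determine the same $G$--tree $T_G$, and $G\backslash T_G$
is finite. Their bindings correspond, and
$\Delta(\Omega_v)=\Delta(\Omega'_v)$ and $\Delta(\Omega_u)=\Delta(\Omega'_u)$
for every vertex $v$ and binding $\Omega_u$.
\item For each $V_1$--vertex $v$, there is a $G_v$--equivariant bijection
between the points of $\Omega_v$ and of $\Omega'_v$ which are not fibred at
$v$, and it preserves incidence with edges. In particular, if $\Omega_v$
contains no binding, then $\partial_0v$, $\partial_1v$ and $\partial v$ are the
same for the two pairs.
\item The boundaries which agree with $\Omega$ on every binding are exactly the
flips of $\Omega$, and there are finitely many of them.
\end{enumerate}
\end{theorem}

\begin{proof}
1) This follows from Propositions \ref{access} and \ref{same}.

2) The hypothesis of Proposition \ref{rigid} is vacuous if $\omega$ is not
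fibred at $v$. A point $\omega$ of $\Omega_v$ is fibred at $v$ exactly when
$[\omega]$ is non-zero on $\Delta_u$ for some binding with
$\Delta_u\subset\Delta_v$. It is incident to an edge at $v$ with window $p$
exactly when $[\omega](\alpha_p)=1$. Both conditions depend only on the
restriction of $[\omega]$ to $\Delta_v$. So $\omega\mapsto\omega'$ preserves
them. This map is equivariant by uniqueness, and bijective by symmetry.

3) Suppose that $\Omega'$ agrees with $\Omega$ on every binding. Then
Proposition \ref{rigid} gives bijections $\theta_v:\Omega_v\to\Omega'_v$ for
all $v\in V_1$, with $g\theta_v=\theta_{gv}g$. Each $\theta_v$ takes every
adjacent window $p$ to the corresponding window of $\Omega'$, in one of two
ways. As $T_G$ is a tree, there is a function $\epsilon:V_1\to\{\pm1\}$, unique
up to sign, such that two neighbours $v,w$ of $p$ have
$\epsilon(v)=\epsilon(w)$ exactly when $\theta_v$ and $\theta_w$ agree on $p$.
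By uniqueness $\epsilon$ is a colouring, and the $\theta_v$ combine to give an
isomorphism $\Omega^\epsilon\to\Omega'$.

Conversely, let $\epsilon$ be a colouring. As $T_G$ is a tree,
$\Delta_\Z(\Omega^\epsilon)$ is the direct sum of the $\Delta_\Z(\Omega_v)$,
$v\in V_1$, with the copies of each $\Delta_\Z(p)\cong\Z$ identified by the
gluings. The transposition acts on $\Delta_\Z(p)$ as $-1$. So multiplication by
$\epsilon(v)$ on each $\Delta_\Z(\Omega_v)$ gives an isomorphism from
$\Delta_\Z(\Omega^\epsilon)$ to $\Delta_\Z(\Omega)$ twisted by $\sigma$. By the
criterion at the start of section \ref{prelim}, $\Omega^\epsilon$ is a
boundary. Modulo $2$, our isomorphism is the identity on each $\Delta_v$. By
Lemma \ref{where}, $\Omega^\epsilon$ agrees with $\Omega$ on every binding.
\end{proof}

\section{Examples, and the case of dimension $3$}\label{examples}

The first example shows that $\Gamma_G$ cannot replace $T_G$ in higher
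dimensions. It imitates the familiar reordering of the pages in a book of
$I$--bundles.

\begin{example}\label{counter}
Let $n\geq2$. By \cite{Millson}, there is a closed orientable hyperbolic
$(n+1)$--manifold $N$ containing a connected, two-sided, non-separating,
totally geodesic hypersurface $\Sigma$. Let $F$ be $N$ cut along $\Sigma$. Two
untwisted bands can be attached to a disc $D$ to give either a pair of pants or
a punctured torus. Attach two copies of $F\times I$ to $\Sigma\times D$ along
$\partial F\times I$ in the same two patterns, using the identity on $\Sigma$.
This gives compact orientable $(n+2)$--manifolds $M_1$ and $M_2$. Both have as
a spine the locally $CAT(-1)$ space $N\cup_\Sigma N$, so they are aspherical
and have the same word hyperbolic fundamental group $G$.

The components of $\partial M_i$ correspond to the boundary circles of the
surface. Each is a closed hyperbolic manifold made from copies of $F$, and maps
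to the spine by a local isometry, so is $\pi_1$--injective. Thus we have two
orientable $PD(n+2)$ pairs, with three boundary components and one
respectively. As $G$ contains no $\Z^2$, it has no $VPC$ subgroup of length $n$
or $n+1$. So $\Gamma_G$ is a single $V_1$--vertex $v$, with
$\partial_0v=\partial G$. Hence the statement of \cite{RSS} fails in every
dimension $n+2\geq4$.
\end{example}

\begin{example}\label{infinite}
Let $s=\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and
$t=\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$, which freely
generate a subgroup $\Phi$ of $SL_2(\Z)$. For $j\geq1$, take the torus bundle
over a pair of pants with monodromies $s$ and $s^jt$ around two of the boundary
circles. All these $4$--manifolds give $PD4$ pairs with group
$\Z^2\rtimes\Phi$. As $s^jt$ has trace $4j+2$, one boundary component has
torsion of order $4j$ in its first homology. So infinitely many non-isomorphic
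pairs occur. Products with tori give examples for every $n\geq2$. In particular
the condition on bindings in part 3) of the theorem cannot be dropped.
\end{example}

Now let $n=1$. For orientation we describe, without using it below, the picture
for an orientable Haken manifold $M$ with incompressible boundary. The windows
come from the $I$--bundles and the frontier annuli of the characteristic
submanifold. The bindings come from those Seifert components whose lifts meet
at least four boundary planes. The tree $T_G$ is dual to the frontier annuli,
and the pieces of $\partial M$ outside the characteristic submanifold are not
fibred. These are the pieces considered in \cite{RSS}.

Hillman \cite{H20} asked whether only finitely many $PD3$ pairs can have a
given group, and in \cite{H26} he proved this for $PD3$ pairs of groups with
$\chi(G)=0$. Our theorem gives a complementary result.

\begin{corollary}\label{finite}
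Let $G$ be as in Theorem \ref{main}. If all bindings are finite, then $G$ has
only finitely many boundaries. This holds if $n=1$ and $G$ is word hyperbolic.
\end{corollary}

\begin{proof}
There are finitely many orbits of bindings. If $\Delta_u$ is finite, there are
finitely many possibilities for the set of restrictions to $\Delta_u$ of the
cycles $[x]$, $x\in\Omega'_u$. So the first statement follows from part 3) of
the theorem.

Consider four points $\omega,\eta_1,\eta_2,\eta_3$ of a binding $\Omega_u$,
labelled as in Lemma \ref{two}. Put $p=\{\omega,\eta_3\}$ and
$q=\{\eta_1,\eta_2\}$. The $u$--annulus at each pair separates the other. By
Lemma \ref{interface}, $H_q$ is $H_p$--finite and $H_p$ is $H_q$--finite. So
both are commensurable with the pointwise stabiliser of any three of the four
points. Changing one point at a time, we see that all triples in $\Omega_u$
have commensurable pointwise stabilisers. Thus the stabiliser $G_u$ of the
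binding commensurates $H_p$.

By Lemma \ref{trace} and duality in $G_\omega$, the quotient of $\cB_p$ by
$\{\emptyset,\Omega-p\}$ is isomorphic to $H_n(H_p;\cP(H_p))$. As $p$ is
linked, this group has order $2$. By left exactness it contains $H_n(H_p;\F)$.
If $n=1$, then $H_p$ is free, and it follows that $H_p$ is infinite cyclic. If
also $G$ is word hyperbolic, $H_p$ has finite index in its commensurator. So
$G_u$ has finite orbits on $\Omega_u$. By Proposition \ref{access} it has
finitely many orbits, and $\Omega_u$ is finite.
\end{proof}

We end with two things which are not proved here. We have not classified the
changes which can occur within an infinite binding, so Hillman's question is
not settled for groups which have one. Nor have we cut infinite bindings off
along tori, so a $V_1$--vertex of $T_G$ may contain both fibred and non-fibred
points.

\end{document}
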